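\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{A Short Proof that the Product of Gaussian Matrices\\ is Close to Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eqdist}{\overset{d}{=}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\law}{law}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\KL}{D_{\mathrm{KL}}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\maketitle

\begin{abstract}
Let $G_1,\dots,G_r$ be independent standard Gaussian matrices whose product is $p\times q$. Li and Woodruff proved that, for constant $r$, the normalized product is close in total variation to a single Gaussian matrix when every inner dimension is much larger than $pq$, and far from it when some inner dimension is much smaller than $\max\{p,q\}^{1/2}\min\{p,q\}^{3/2}$. We give a short proof of their theorem, with explicit constants. Gram--Schmidt replaces the factors by triangular matrices with independent entries. The upper bound then follows by revealing one row at a time, and the lower bound by taking a determinant. In the lower bound, the dependence on $r$ drops from exponential to $\sqrt r$. An appendix adds one term to the test statistic and shows that, for constant $r$, the threshold is of order $pq$ for all aspect ratios.
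\end{abstract}

\section{Introduction}

Products of independent Gaussian matrices appear when a Gaussian sketch is applied to Gaussian data, when a wireless signal crosses several scattering layers, and in the study of random dynamical systems; see \cite{LW} for references. Much more is known about one Gaussian matrix than about a product. A bound on the total variation distance between the two lets one transfer any high-probability statement from the former to the latter. This leads to the following question.
\begin{center}
\emph{How large must the inner dimensions be for a product of Gaussian matrices\\ to be indistinguishable from one Gaussian matrix?}
\end{center}
Li and Woodruff \cite{LW} gave upper and lower bounds, which match when the number of factors is constant and the two outer dimensions are comparable. A product of two factors is an off-diagonal block of a Wishart matrix, so that case also falls under the asymptotic results of Brennan, Bresler and Huang \cite{BBH} on partially observed Wishart matrices. We know of no proof of the full theorem other than the original one. The purpose of this paper is to derive it from Gram--Schmidt orthogonalization and textbook inequalities.

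\subsection{Our Results}

Let $r\geq 2$, $d_0=p$ and $d_r=q$. Let $G_1,\dots,G_r$ be independent, where $G_j$ is a $d_{j-1}\times d_j$ matrix of i.i.d.\ $N(0,1)$ entries. We compare
\[
A_r=\frac{G_1G_2\cdots G_r}{\sqrt{d_1d_2\cdots d_{r-1}}}
\]
with a $p\times q$ matrix $A_1$ of i.i.d.\ $N(0,1)$ entries.

\begin{theorem}[Main theorem]\label{thm:main}
Let $d_1,\dots,d_{r-1}\geq\max\{p,q\}$.
\begin{enumerate}[(a)]
\item We have
\[
d_{TV}(A_r,A_1)\leq 2\sum_{j=1}^{r-1}\sqrt{\frac{pq}{d_j}}.
\]
\item We have $d_{TV}(A_r,A_1)\geq 2/3$ whenever
\[
\sum_{j=1}^{r-1}\frac1{d_j}\geq\frac{96\sqrt r}{\max\{p,q\}^{1/2}\min\{p,q\}^{3/2}}.
\]
\end{enumerate}
\end{theorem}

Theorem~1 of \cite{LW} has an unspecified constant $C_1$ in place of $2$ and has $C_2^r$ in place of $96\sqrt r$. It also assumes $d_1=d_{r-1}$, which we do not need, and multiplies both matrices by $1/\sqrt{d_1}$, which does not change their distance. Since $96\sqrt r\leq 12^r$ for $r\geq2$, that theorem follows with $C_1=2$ and $C_2=12$.

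Parts (a) and (b) leave a gap when $p$ and $q$ have different orders. A variant of our proof of (b) closes it.

\begin{theorem}\label{thm:sharp}
Let $d_1,\dots,d_{r-1}\geq\max\{p,q\}$. If $\sum_{j=1}^{r-1}1/d_j\geq 108r^2/(pq)$, then $d_{TV}(A_r,A_1)\geq2/3$.
\end{theorem}

Thus for constant $r$ the transition occurs at $\min_{0<j<r}d_j=\Theta(pq)$. For $r=2$ this scale already appears in \cite{BBH}, as the square root of the number of $4$-cycles of $K_{p,q}$. Theorem~\ref{thm:sharp} is proved in Appendix~\ref{sec:sharp} and plays no part in the proof of Theorem~\ref{thm:main}.

\subsection{Our Techniques}

Both bounds start from the identity $A_r\eqdist L_1\cdots L_{r-1}G$, where the $L_j$ are $p\times p$ lower triangular matrices with independent entries and $G$ is a $p\times q$ Gaussian matrix. This is Bartlett's decomposition \cite{Bartlett} applied repeatedly, a standard device in the study of Lyapunov exponents; see \cite{Newman,HP}.

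\subparagraph{Upper Bound.} The proof in \cite{LW} passes through Haar orthogonal matrices. It rests on the theorem of Jiang and Ma \cite{JM} (see also Stewart \cite{Stewart}) that a $p\times q$ block of such a matrix is nearly Gaussian, and it needs a rate that has to be extracted from their proof. For two factors, \cite{BBH} instead bounds a $\chi^2$-divergence by the second moment method. We use neither argument, and we need no truncation and no estimate on singular values.

We apply the chain rule for relative entropy to the rows of $LG$, as Bubeck and Ganguly \cite{BG} did for Wishart matrices. Gram--Schmidt coordinates have also been used alongside the chain rule in \cite{BBN,BBH}. Li and Woodruff considered an entropic proof and set it aside because of the dependence among the entries. Our contribution is a choice of conditioning that handles this dependence. Conditioning on a whole factor of $G_1G_2$, with inner dimension $d$, gives a relative entropy of order $p^2q/d$ or $pq^2/d$, which is too large. To treat row $i$ of $LG$, we reveal only the earlier rows of \emph{both} $L$ and $G$, together with the entry $L_{ii}$. Every product $L_{il}G_{lt}$ in row $i$ then has one revealed factor and one fresh Gaussian factor. The row is therefore exactly a centered Gaussian vector, and a direct calculation shows that it contributes $O(q/d)$.

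\subparagraph{Lower Bound.} As in \cite{LW}, we apply Chebyshev's inequality to a single statistic. Their statistic is $\tr((X^TX)^2)$, and most of their paper goes into its mean and variance, through coupled recurrences and Poincar\'e's inequality. We use the log-determinant of the Gram matrix of half of the rows. As is well known in the Lyapunov exponent setting \cite{Newman,HP}, such a quantity is a sum of logarithms of independent $\chi^2$ variables. Its mean and variance then take one line each.

\section{Preliminaries}

\subparagraph{Notation.} We write $\cG_{m,n}$ for the law of an $m\times n$ matrix of i.i.d.\ $N(0,1)$ entries, $\gamma_q$ for $N(0,I_q)$, and $\eqdist$ for equality in law. Logarithms are natural. The total variation distance is $d_{TV}(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|$ and the relative entropy is $\KL(\mu\|\nu)=\int\log(d\mu/d\nu)\,d\mu$. In both, a random variable stands for its law.

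For $d\geq p$, let $\cL_{p,d}$ be the law of a $p\times p$ lower triangular matrix $L$ with positive diagonal and independent entries
\[
dL_{ii}^2\sim\chi^2_{d-i+1},\qquad L_{il}\sim N(0,1/d)\quad(l<i).
\]
Bartlett's decomposition \cite[Theorem 3.2.14]{Muirhead} says that Gram--Schmidt, applied to the rows of $X\sim\cG_{p,d}$, gives
\begin{equation}\label{eqn:bartlett}
X/\sqrt d=LQ,\qquad L\sim\cL_{p,d},\qquad QQ^T=I_p.
\end{equation}
Indeed, given the earlier rows, row $i$ of $X$ has i.i.d.\ $N(0,1)$ coordinates along the $i-1$ orthonormal vectors already built, and an independent standard Gaussian component in their orthogonal complement.

\begin{lemma}[Triangular form]\label{lem:triangular}
If $d_1,\dots,d_{r-1}\geq p$, then $A_r\eqdist L_1\cdots L_{r-1}G$, where $L_j\sim\cL_{p,d_j}$ and $G\sim\cG_{p,q}$ are all independent.
\end{lemma}
\begin{proof}
Write $G_1/\sqrt{d_1}=L_1Q_1$ as in \eqref{eqn:bartlett}. Given $G_1$, the matrix $Q_1G_2$ has law $\cG_{p,d_2}$, because $Q_1$ has orthonormal rows. Hence $L_1,Q_1G_2,G_3,\dots,G_r$ are independent. Repeat with $Q_1G_2$ in place of $G_1$.
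\end{proof}

\subparagraph{Useful Inequalities.} We need three standard facts about relative entropy; see, e.g., \cite{CT} and \cite[Section 2]{BG}. The first is Pinsker's inequality, $d_{TV}\leq\sqrt{\KL/2}$. Second, if $y_1,\dots,y_p$ are random vectors in $\R^q$ and $y_1,\dots,y_{i-1}$ are measurable with respect to a $\sigma$-field $\cF_i$ for each $i$, then
\begin{equation}\label{eqn:chain}
\KL\big((y_1,\dots,y_p)\,\big\|\,\gamma_q^{\otimes p}\big)\leq\sum_{i=1}^p\E\KL\big(\law(y_i\mid\cF_i)\,\big\|\,\gamma_q\big).
\end{equation}
The chain rule gives equality when $\cF_i$ is generated by $y_1,\dots,y_{i-1}$, and by convexity, enlarging $\cF_i$ can only increase the right-hand side. Third, if $\Sigma$ is positive definite with eigenvalues $\lambda_1,\dots,\lambda_q$, then
\begin{equation}\label{eqn:gaussian}
\KL\big(N(0,\Sigma)\,\big\|\,\gamma_q\big)=\frac12\sum_{t=1}^q(\lambda_t-1-\log\lambda_t)\leq\frac12\sum_{t=1}^q\frac{(\lambda_t-1)^2}{\lambda_t}\leq\frac{\norm{\Sigma-I}_F^2}{2\lambda_{\min}(\Sigma)},
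\end{equation}
where we used $-\log\lambda\leq1/\lambda-1$.

A variable $c\sim\chi^2_m$ has $\E c=m$ and, if $m>2$, $\E(1/c)=1/(m-2)$. In terms of the digamma function $\psi$,
\begin{equation}\label{eqn:logchi}
\E\log c=\log2+\psi(m/2)\leq\log m-\frac1m,\qquad
\Var(\log c)=\psi'(m/2)\leq\frac2m+\frac4{m^2}.
\end{equation}
The inequalities are the classical bounds $\psi(x)\leq\log x-1/(2x)$ and $\psi'(x)=\sum_{n\geq0}(x+n)^{-2}\leq1/x+1/x^2$ for $x>0$; see \cite[6.3.21 and 6.4.10]{AS}.

Finally, suppose that $h(X)$ and $h(Y)$ have variances at most $v$ and means at least $\Delta>0$ apart. By Chebyshev's inequality, each falls on the wrong side of the midpoint of the means with probability at most $4v/\Delta^2$. Therefore
\begin{equation}\label{eqn:chebyshev}
d_{TV}(X,Y)\geq1-\frac{8v}{\Delta^2}.
\end{equation}

\section{Upper Bound}

We first show that one triangular factor can be removed at small cost.

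\begin{lemma}\label{lem:one}
If $L\sim\cL_{p,d}$ and $G\sim\cG_{p,q}$ are independent, then $d_{TV}(LG,G)\leq2\sqrt{pq/d}$.
\end{lemma}
\begin{proof}
We may assume $d\geq4pq$, since otherwise the bound exceeds $1$. Let $g_1,\dots,g_p\in\R^q$ be the rows of $G$, written as column vectors. Row $i$ of $LG$ is
\[
y_i=L_{ii}\,g_i+\sum_{l<i}L_{il}\,g_l.
\]
Let $\cF_i$ be generated by $L_{ii}$ and the first $i-1$ rows of $L$ and of $G$. It determines $y_1,\dots,y_{i-1}$, and it is independent of the Gaussian vector $(g_i,L_{i1},\dots,L_{i,i-1})$. Put $m=d-i+1$ and $c=dL_{ii}^2\sim\chi^2_m$. Given $\cF_i$, we thus have
\[
y_i\sim N(0,\Sigma),\qquad\Sigma=\frac1d\Big(cI+\sum_{l<i}g_lg_l^T\Big)\succeq\frac cd\,I.
\]
Now $d(\Sigma-I)=(c-m)I+\sum_{l<i}(g_lg_l^T-I)$. The matrices $g_lg_l^T-I$ are centered and independent of each other and of $c$. Each has $q$ entries of variance $2$ and $q(q-1)$ entries of variance $1$. Hence
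\[
d^2\,\E\big[\norm{\Sigma-I}_F^2\,\big|\,c\big]=q(c-m)^2+(i-1)q(q+1).
\]
By \eqref{eqn:gaussian}, and since $\E[(c-m)^2/c]=-m+m^2/(m-2)=2m/(m-2)$,
\[
\E\KL\big(N(0,\Sigma)\,\big\|\,\gamma_q\big)
\leq\frac q{2d}\,\E\frac{(c-m)^2+(i-1)(q+1)}{c}
=\frac q{2d}\cdot\frac{2m+(i-1)(q+1)}{m-2}\leq\frac{3q}d.
\]
In the last step, the numerator is $2d+(i-1)(q-1)\leq3d$ and the denominator is $d-i-1\geq d-2pq\geq d/2$. So \eqref{eqn:chain} gives $\KL(LG\,\|\,G)\leq3pq/d$, and Pinsker's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Multiplying two random matrices by the same independent matrix cannot increase their total variation distance. By Lemma~\ref{lem:triangular}, the triangle inequality and Lemma~\ref{lem:one},
\[
d_{TV}(A_r,A_1)\leq\sum_{j=1}^{r-1}d_{TV}(L_1\cdots L_jG,\;L_1\cdots L_{j-1}G)\leq\sum_{j=1}^{r-1}d_{TV}(L_jG,G)\leq2\sum_{j=1}^{r-1}\sqrt{\frac{pq}{d_j}}.\qedhere
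\]
\end{proof}

\section{Lower Bound}\label{sec:lower}

Transposition exchanges $p$ and $q$ and reverses the order of the inner dimensions, so we may assume $p\leq q$. Recall that $d_r=q$, and set
\[
k=\lceil p/2\rceil,\qquad s=\sum_{j=1}^{r-1}\frac1{d_j},\qquad\sigma=\sum_{j=1}^{r}\frac1{d_j}\leq\frac rq.
\]
For a $p\times q$ matrix $X$, let $S(X)$ be the top-left $k\times k$ block of $XX^T/q$. Our statistic is
\[
h(X)=\log\det S(X).
\]
The first $k$ rows of $A_r$ form a product of the same kind, with $k$ in place of $p$. Applying Lemma~\ref{lem:triangular} to it, and then \eqref{eqn:bartlett} to the remaining Gaussian factor, we get
\begin{equation}\label{eqn:gram}
S(A_r)\eqdist(L_1\cdots L_r)(L_1\cdots L_r)^T,\qquad S(A_1)\eqdist L_rL_r^T,
\end{equation}
where now the $L_j\sim\cL_{k,d_j}$ are independent. Taking determinants gives
\begin{equation}\label{eqn:sum}
h(A_r)\eqdist\xi_1+\dots+\xi_r,\qquad h(A_1)\eqdist\xi_r,\qquad\text{where}\quad\xi_j=\sum_{i=1}^k\log\frac{c_{ij}}{d_j}
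\end{equation}
and the variables $c_{ij}=d_j(L_j)_{ii}^2\sim\chi^2_{d_j-i+1}$ are independent. This yields the following two estimates, which are verified below.

\begin{lemma}\label{lem:mean}
$\E h(A_1)-\E h(A_r)\geq k^2s/2$.
\end{lemma}

\begin{lemma}\label{lem:variance}
Both $h(A_1)$ and $h(A_r)$ have variance at most $12k\sigma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The hypothesis says that $p^3qs^2\geq96^2r$. By \eqref{eqn:chebyshev} and the two lemmas,
\[
1-d_{TV}(A_r,A_1)\leq\frac{8\cdot12k\sigma}{(k^2s/2)^2}=\frac{384\,\sigma}{k^3s^2}\leq\frac{3072\,r}{p^3qs^2}\leq\frac13.\qedhere
\]
\end{proof}

\subsection{Calculation of the Mean}

By \eqref{eqn:logchi},
\[
\E\xi_j\leq\sum_{i=1}^k\left[\log\Big(1-\frac{i-1}{d_j}\Big)-\frac1{d_j-i+1}\right]\leq-\sum_{i=1}^k\frac i{d_j}\leq-\frac{k^2}{2d_j}.
\]
Summing over $j<r$ and using \eqref{eqn:sum} proves Lemma~\ref{lem:mean}.\qed

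\subsection{Calculation of the Variance}

Since we kept only half of the rows, $d_j-i+1\geq d_j-p/2\geq d_j/2$ for all $i\leq k$. By independence and \eqref{eqn:logchi},
\[
\Var(\xi_j)\leq\sum_{i=1}^k\frac6{d_j-i+1}\leq\frac{12k}{d_j}.
\]
Summing over $j\leq r$ proves Lemma~\ref{lem:variance}, and the proof of Theorem~\ref{thm:main} is complete.\qed

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun. \emph{Handbook of Mathematical Functions}. National Bureau of Standards, 1964.

\bibitem{Bartlett} M. S. Bartlett. On the theory of statistical regression. \emph{Proc. Roy. Soc. Edinburgh}, 53:260--283, 1933.

\bibitem{BBH} M. Brennan, G. Bresler, and B. Huang. De Finetti-style results for Wishart matrices: Combinatorial structure and phase transitions. arXiv:2103.14011, 2021.

\bibitem{BBN} M. Brennan, G. Bresler, and D. Nagaraj. Phase transitions for detecting latent geometry in random graphs. \emph{Probab. Theory Related Fields}, 178, 2020.

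\bibitem{BG} S. Bubeck and S. Ganguly. Entropic CLT and phase transition in high-dimensional Wishart matrices. \emph{Int. Math. Res. Not.}, 2018. arXiv:1509.03258.

\bibitem{CT} T. M. Cover and J. A. Thomas. \emph{Elements of Information Theory}. Wiley, 2nd edition, 2006.

\bibitem{HP} B. Hanin and G. Paouris. Non-asymptotic results for singular values of Gaussian matrix products. \emph{Geom. Funct. Anal.}, 31, 2021. arXiv:2005.08899.

\bibitem{JM} T. Jiang and Y. Ma. Distances between random orthogonal matrices and independent normals. \emph{Trans. Amer. Math. Soc.}, 372, 2019. arXiv:1704.05205.

\bibitem{LW} Y. Li and D. P. Woodruff. The product of Gaussian matrices is close to Gaussian. In \emph{APPROX/RANDOM 2021}, LIPIcs, article 35, 2021. arXiv:2108.09887.

\bibitem{Muirhead} R. J. Muirhead. \emph{Aspects of Multivariate Statistical Theory}. Wiley, 1982.

\bibitem{Newman} C. M. Newman. The distribution of Lyapunov exponents: Exact results for random matrices. \emph{Comm. Math. Phys.}, 103:121--126, 1986.

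\bibitem{Stewart} K. Stewart. Total variation approximation of random orthogonal matrices by Gaussian matrices. \emph{J. Theoret. Probab.}, 33, 2020. arXiv:1704.06641.

\end{thebibliography}

\appendix

\section{The Threshold for All Aspect Ratios}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp}, keeping the notation of Section~\ref{sec:lower} and the assumption $p\leq q$. To first order, the log-determinant fluctuates like the trace, so we subtract the trace and use
\[
\tilde h(X)=\log\det S(X)-\tr S(X).
\]
This is the classical likelihood ratio statistic for testing whether a covariance matrix is the identity \cite[Chapter 8]{Muirhead}.

Put $W_j=L_jL_j^T$, $T_j=L_1\cdots L_j$ and $S_j=T_jT_j^T$, with $T_0=S_0=I$. By \eqref{eqn:bartlett}, $W_j\eqdist XX^T/d_j$ for $X\sim\cG_{k,d_j}$. In particular $\E W_j=I$, and so $\E S_j=I$. By \eqref{eqn:gram}, $\tr S(A_r)$ and $\tr S(A_1)$ both have mean $k$, so Lemma~\ref{lem:mean} also holds for $\tilde h$. The variance improves as follows.

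\begin{lemma}\label{lem:sharp}
If $\sigma\leq1$, then both $\tilde h(A_1)$ and $\tilde h(A_r)$ have variance at most $30k^2\sigma^2$.
\end{lemma}
\begin{proof}
We treat $A_r$. The same calculation with a single factor covers $A_1$.

\emph{The log-determinant.} For $m=d_j-i+1\geq d_j/2$ we have
\[
\frac2m+\frac4{m^2}\leq\frac2{d_j}+\frac{4(i-1)+16}{d_j^2}\leq\frac2{d_j}+\frac{16k}{d_j^2}.
\]
Summing over $i$ and $j$ and using \eqref{eqn:logchi} gives
\begin{equation}\label{eqn:v1}
\Var(\log\det S_r)\leq2k\sigma+16k^2\sigma^2.
\end{equation}

\emph{The trace.} For a fixed vector $w$, the variable $w^TW_jw$ is distributed as $\norm{w}_2^2\chi^2_{d_j}/d_j$. So for a unit vector $u$, the variable $u^TS_ju$ is distributed as a product of independent variables $\chi^2_{d_l}/d_l$, $1\leq l\leq j$. Its variance is $\prod_{l=1}^j(1+2/d_l)-1\leq e^{2\sigma}-1\leq7\sigma$. A diagonal entry of $S_j$ is such a quadratic form. An off-diagonal entry is half the difference of two of them, with $u=(e_a\pm e_b)/\sqrt2$. Hence every entry has variance at most $7\sigma$, and $\E\norm{S_j}_F^2\leq k+7k^2\sigma$.

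Given $L_1,\dots,L_{j-1}$, the variable $\tr S_j=\tr(T_{j-1}^TT_{j-1}W_j)$ is distributed as an average of $d_j$ independent copies of $x^TT_{j-1}^TT_{j-1}x$, with $x\sim\gamma_k$. It therefore has conditional mean $\tr S_{j-1}$ and conditional variance $2\norm{S_{j-1}}_F^2/d_j$. Adding the variances of these martingale increments gives
\begin{equation}\label{eqn:v2}
\Var(\tr S_r)=\sum_{j=1}^r\frac2{d_j}\E\norm{S_{j-1}}_F^2\leq2k\sigma+14k^2\sigma^2.
\end{equation}

\emph{The covariance.} For $c\sim\chi^2_m$ we have $\cov(c,\log c)=m\big(\psi(m/2+1)-\psi(m/2)\big)=2$. Given the diagonal of $L_j$, the conditional mean of $W_j$ is the diagonal matrix with entries $(c_{ij}+i-1)/d_j$. Hence $\E[(\xi_j-\E\xi_j)W_j]=(2/d_j)I$. Integrating out $L_r,L_{r-1},\dots,L_1$ in this order, we get $\E[(\xi_j-\E\xi_j)S_r]=(2/d_j)I$. Taking traces and summing over $j$ gives
\begin{equation}\label{eqn:v3}
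\cov(\log\det S_r,\tr S_r)=2k\sigma.
\end{equation}

When \eqref{eqn:v1}, \eqref{eqn:v2} and \eqref{eqn:v3} are combined, the terms linear in $\sigma$ cancel, and we are left with $\Var(\log\det S_r-\tr S_r)\leq30k^2\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The hypothesis is $pqs\geq108r^2$. Since $qs\leq r$, it forces $q\geq p\geq108r$, so $\sigma\leq r/q\leq1$. Applying \eqref{eqn:chebyshev} to $\tilde h$, with Lemmas~\ref{lem:mean} and~\ref{lem:sharp}, we obtain
\[
1-d_{TV}(A_r,A_1)\leq\frac{8\cdot30k^2\sigma^2}{(k^2s/2)^2}=\frac{960\,\sigma^2}{k^2s^2}\leq\frac{3840\,r^2}{(pqs)^2}\leq\frac13.\qedhere
\]
\end{proof}

\end{document}
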